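# A short proof of the Altmann–Christophersen theorem on Stanley–Reisner surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altmann and Christophersen determined the versal base space of a polarized Stanley–Reisner surface whose vertices have valency at most six. It is cut out by the minors of one 2×3 matrix for each vertex of valency six. Their proof rests on a family of equations found by computer. We give a short proof that never constructs this family. Instead we find the tangent cone of the local base space and show that it forces determinantal equations.

## 1. The theorem and what is new

Let $k$ be an algebraically closed field of any characteristic. Let $K$ be a finite two-dimensional combinatorial manifold without boundary. The link of each vertex $i$ is a cycle, whose length $\nu(i)$ is the *valency* of $i$. Let $A=k[x]/I_K$ be the Stanley–Reisner ring and $S=\operatorname{Proj}A$. Let $\operatorname{Def}^a_S$ be the functor of infinitesimal deformations of the pair $(S,\mathcal O_S(1))$.

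Let $(P,\mathfrak m)$ be the power series ring over $k$ with one variable $t_{ij}=t_{ji}$ for each edge, four variables for each vertex of valency 3, and two for each vertex of valency 4. These variables are dual to the basis of the tangent space in Proposition 3. For a six-tuple $z$, write
$$
q(z)=(z_1,z_3,z_5)\times(z_4,z_6,z_2)=(z_2z_3-z_5z_6,\ z_4z_5-z_1z_2,\ z_6z_1-z_3z_4)
$$
for the vector of $2\times2$ minors of $\begin{pmatrix}z_1&z_3&z_5\\ z_4&z_6&z_2\end{pmatrix}$.

**Theorem** (Altmann–Christophersen [AC10, Theorem 6.4]). *Suppose all valencies are at most 6. For each vertex $i$ of valency 6 there is a six-tuple $g_i=(g_{ij})$ in $P$, indexed by the neighbours $j$ of $i$ in cyclic order, such that $g_{ij}\equiv t_{ij}\pmod{\mathfrak m^2}$ and*
$$
P\big/\big(q(g_i):\nu(i)=6\big)
$$
*is a hull of $\operatorname{Def}^a_S$. One may take $g_{ij}=t_{ij}$ whenever $\nu(j)\le5$.*

**Previous work.** The proof in [AC10] is the only one I know; the sequel [Ch] quotes the result. Its local part is an explicit deformation of the affine cone over a hexagon, similar to a family of Stevens [St]. The nine equations involve a power series solution of $xp^4=p+1$. They and their relations were conjectured from a Maple computation to degree 19, and checking the relations is left to the reader.

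The global part of that proof glues local families order by order. It uses an obstruction theory for singular pairs, two sheaf cohomology vanishing theorems, and the topological formulas for cotangent cohomology from [AC04].

**What is new.** The proof below gives the full theorem with none of these ingredients.

* The explicit family is replaced by Proposition 5. Associativity bounds the tangent cone of the local base from above, and elementary one-parameter families bound it from below. A cross product then recovers the base from its tangent cone. We never compute an obstruction space.
* Gluing is replaced by an observation on multidegrees (Lemma 1).

Apart from textbook material, the proof is self-contained. It does not produce closed formulas for the local family, which the theorem does not assert.

**Borrowed ideas.** Lemma 1 is a form of the localization results in [AC04, Proposition 11 and Theorem 15]; see also [IMP]. The pentagon equations are the classical Pfaffians, also used in [AC10]. Equations (2) below appear in [AC10] with coefficients independent of $y$. Substituting polynomials for deformation parameters is a device of [St] and [AC10]. The cross product argument is the simplest case of the Hilbert–Burch theorem.

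## 2. Standard facts

Base rings $R,R'$ are local Artin $k$-algebras with residue field $k$. A *small extension* is a surjection $R'\to R$ whose kernel $N$ satisfies $\mathfrak m_{R'}N=0$.

Let $C=k[y]/I$, with $I$ generated by $f=(f_1,\dots,f_m)$. Let $\mathrm{Rel}$ be the module of relations among the $f_l$, modulo the Koszul relations. Then
$$
\begin{aligned}
T^1_C&=\operatorname{coker}\big(\operatorname{Hom}(\Omega_{k[y]},C)\to\operatorname{Hom}(I,C)\big),\\
T^2_C&=\operatorname{coker}\big(\operatorname{Hom}(k[y]^m,C)\to\operatorname{Hom}(\mathrm{Rel},C)\big).
\end{aligned}\tag{1}
$$
If the $f_l$ are monomials, $\mathrm{Rel}$ is generated by the obvious relations between pairs having a common factor. We use the following facts [Ar], [Ha, §§3, 5, 10], [Sch].

**(D1)** Every deformation of $C$ over $R$ has the form $R[y]/(F)$ with $F$ lifting $f$. Such a quotient is flat if and only if each generator $\rho$ of $\mathrm{Rel}$ lifts to a relation $r_\rho$ among the entries of $F$. If the deformation lifts along $R'\to R$, so do its equations and relations.

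**(D2)** For a small extension, lift $F,r_\rho$ arbitrarily to $F',r'_\rho$. The map $\rho\mapsto F'\cdot r'_\rho$ defines a class in $N\otimes T^2_C$, which vanishes if and only if the deformation lifts. If $F'$ defines a flat lifting, every lifting is isomorphic to one given by $F'-\phi(f)$, where $\phi$ runs through any set of representatives of $N\otimes T^1_C$. These constructions are independent of the presentation and commute with localization. For graded deformations one uses the degree-zero parts of $T^1_C$ and $T^2_C$.

**(D3)** The graded deformations of a standard graded algebra have a hull. It is a power series ring, in variables dual to a basis of the degree-zero part of $T^1$, modulo an ideal contained in the square of the maximal ideal. Every graded deformation over $R$ is induced by a map from the hull to $R$. Every lifting of that deformation to $R'$ is induced by a lifting of the map (*versality*).

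We also use that the $2\times2$ minors of a generic $2\times3$ matrix generate a prime ideal.

## 3. Reduction to polygons

Stanley–Reisner rings, and their modules $T^1$ and $T^2$, are multigraded by exponent vectors $c$. By *degree* we mean the total degree $\sum c_i$.

**Lemma 1.** *Let $A$ be any Stanley–Reisner ring and let $p\in\{1,2\}$.*

1. *If $c_i>0$, then $T^p_A\to T^p_{A_{x_i}}$ is bijective in multidegree $c$.*
2. *$T^p_A$ vanishes in multidegree $c=0$.*
3. *For $m\ge1$, we have $H^0(\operatorname{Proj}A,\mathcal O(m))=A_m$ and $H^1(\operatorname{Proj}A,\mathcal O(m))=0$.*

*Proof.* The monomial bases show that inverting $x_i$ does not change $A$, or a localization of $A$ at a monomial, in any multidegree with positive $i$-th entry.

The source modules of the Hom groups in (1) live in nonnegative multidegrees. A homomorphism of multidegree $c$ with $c_i>0$ therefore takes values where $A$ and $A_{x_i}$ agree. This proves part 1.

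The modules $I$ and $\mathrm{Rel}$ live in multidegrees whose supports are non-faces, and $A$ vanishes there. This proves part 2.

If $c_i>0$, the augmented Čech complex $A\to\bigoplus_j A_{x_j}\to\cdots$ is, in multidegree $c$, the mapping cone of the isomorphism that inverts $x_i$. So it is exact in all positive degrees, which proves part 3. ∎

Let $B_n$ be the Stanley–Reisner ring of the $n$-cycle, with variables $y_j$ for $j\in\mathbb Z/n$. The chart $x_i\ne0$ of $S$ is $\operatorname{Spec}B_{\nu(i)}$, with $y_j=x_j/x_i$ for the neighbours $j$ of $i$.

**Lemma 2.** *The space $T^1_{B_n}$ has a basis consisting of:*

* *the classes $y_j^r\phi_j$ for $j\in\mathbb Z/n$ and $r\ge0$, where $\phi_j$ is the multihomogeneous class given on $y_j\neq0$ by $y_{j-1}y_{j+1}\mapsto y_j$;*
* *for $n=3$, four extra classes $y_1y_2y_3\mapsto1,y_1,y_2,y_3$;*
* *for $n=4$, two extra classes $y_1y_3\mapsto1$ and $y_2y_4\mapsto1$.*

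For $n\ge4$, the multidegree of $\phi_j$ forces it to kill all generators other than $y_{j-1}y_{j+1}$.

*Proof.* We have $(B_n)_{y_j}=k[y_j^{\pm1},y_{j-1},y_{j+1}]/(y_{j-1}y_{j+1})$, whose $T^1$ is $k[y_j^{\pm1}]\phi_j$. By Lemma 1, the $y_j^r\phi_j$ form a basis in the multidegrees having a positive entry. It remains to treat $c\le0$ with $c\ne0$.

For $n=3,4$ the ring is a complete intersection, with $T^1$ equal to $k[y]/(y_1y_2,y_1y_3,y_2y_3)$ and $B_4/(y_1,y_3)\oplus B_4/(y_2,y_4)$ respectively. This gives the extra classes.

Let $n\ge5$, and let $\phi\ne0$ be a homomorphism of multidegree $c\le0$ with $c_p<0$. It kills the generators not divisible by $y_p$. On the others, write $\phi(y_py_l)=\alpha_l\,y^cy_py_l$ with $\alpha_l\in k$, taking $\alpha_l=0$ if an exponent is negative. For consecutive non-neighbours $l,l+1$ of $p$, the relation between $y_py_l$ and $y_py_{l+1}$ gives $\alpha_l=\alpha_{l+1}$, because every monomial dividing $y_ly_{l+1}$ is nonzero in $B_n$.

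So all $\alpha_l$ are equal and nonzero. Then $y^{-c}$ divides $y_py_l$ for $n-3\ge2$ values of $l$, whence $y^{-c}=y_p$. Thus $\phi$ is a multiple of $\partial/\partial y_p$, and is zero in $T^1$. ∎

**Proposition 3.**

1. *$\operatorname{Def}^a_S$ is the functor of graded deformations of $A$.*
2. *A deformation of $(S,\mathcal O(1))$ lifts along a small extension if each of its charts $x_i\neq0$ does.*
3. *The tangent space has a basis consisting of one class $\phi_{ij}$ per edge and the extra classes of the charts of valency 3 and 4. The coefficient of $\phi_{ij}$ in a tangent vector equals the coefficient of $\phi_j$ in its restriction to chart $i$.*

*Proof.* (1) Let $(\mathcal X,\mathcal L)$ be a deformation over $R$. By Lemma 1(3) and cohomology and base change, $R\oplus\bigoplus_{m\ge1}H^0(\mathcal X,\mathcal L^m)$ is a graded deformation of $A$. The inverse construction is $\operatorname{Proj}$: the natural comparison maps are maps of flat objects that are isomorphisms modulo $\mathfrak m_R$. It does not matter whether an identification $\mathcal L|_S\cong\mathcal O(1)$ is fixed, since automorphisms of $\mathcal O(1)$ are locally constant scalars and therefore lift.

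(2) We have $A_{x_i}=B_{\nu(i)}[x_i^{\pm1}]$, and likewise for a graded deformation of $A$. So if chart $i$ lifts, the obstruction maps to zero in $T^2_{A_{x_i}}$. Every nonzero multidegree of degree zero has a positive entry. By Lemma 1, all components of the obstruction therefore vanish.

(3) Again only multidegrees with some $c_i>0$ contribute. By Lemma 1, those with $c_i>0$ contribute exactly the classes of $T^1_{B_{\nu(i)}}$ of negative degree in $y$. These are the $\phi_j$ and the extra classes.

For an extra class, $c_i$ is the only positive entry. For $\phi_j$, the positive entries are $c_i$ and $c_j$. It defines the same global class $\phi_{ij}$ as $\phi_i$ in chart $j$: on the overlap both are $x_px_l\mapsto x_ix_j$, where $ijp$ and $ijl$ are the triangles containing $ij$. ∎

## 4. Deformations of the polygons

### At most five sides

**Lemma 4.** *For $n\le5$, every deformation of $B_n$ lifts along every small extension.*

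*Proof.* For $n=3,4$ all relations are Koszul. For $n=5$, take any $z_j\in\mathfrak m_R[y]$ and put
$$
F_j=y_{j-1}y_{j+1}-z_jy_j-z_{j-2}z_{j+2}.
$$
The identity $y_5F_2-y_1F_4=z_4F_5-z_2F_1$ and its rotations show that these equations define a flat deformation.

Along a small extension, any lift of the $z_j$ gives a lifting. Changing the lift by $\delta_j\in N[y]$ changes the equations by $-\sum\delta_j\phi_j(f)$. By Lemma 2 and (D2), this produces all liftings. By induction on the length of $R$, every deformation has the displayed form, and hence lifts. ∎

### The hexagon

Write $B=B_6$, and let $f$ be the vector of its nine monomial equations. We first study graded deformations of $B[y_0]$, where $\deg y_0=1$. We have $T^p_{B[y_0]}=T^p_B[y_0]$ for $p=1,2$. By Lemma 2, the tangent space has the twelve basis vectors $y_0\phi_j$ and $y_j\phi_j$. Let $t_j$ and $s_j$ be the dual coordinates, and write the hull as $Q/H$, where
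$$
Q=k[[t_1,\dots,t_6,s_1,\dots,s_6]]
$$
has maximal ideal $\mathfrak n$.

The equations and lifted relations of the versal family are homogeneous of degrees 2 and 1, so they are polynomials in $y_0,\dots,y_6$ over $Q/H$. Lift their coefficients to $Q$ and set $y_0=1$. We obtain vectors $F(y;t,s)$ and $r_\rho(y;t,s)$ over $Q[y]$, which we can choose so that
$$
F\equiv f-\sum_j(t_j+s_jy_j)\phi_j(f)\pmod{\mathfrak n^2},\qquad F\cdot r_\rho\in H[y].\tag{$*$}
$$

**Proposition 5.** *After a change of coordinates that is the identity modulo $\mathfrak n^2$, we have $H=(q(t))$.*

*Proof.* Let $\operatorname{in}(H)\subset k[t,s]$ be the ideal of lowest-order forms of elements of $H$.

**Step 1: $(q(t))\subseteq\operatorname{in}(H)$.** Work in the flat algebra $\mathcal B=R[y]/(F)$ over $R=Q/(H+\mathfrak n^3)$. By $(*)$,
$$
y_1y_3=(t_2+s_2y_2)y_2+\alpha,\qquad y_2y_4=(t_3+s_3y_3)y_3+\beta,\qquad y_1y_4=\gamma,
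$$
with $\alpha,\beta,\gamma\in\mathfrak m_R^2\mathcal B=\mathfrak m_R^2\otimes_kB$. Computing $y_1y_3y_4$ in two ways gives
$$
y_3\gamma=(t_2+s_2y_2)(t_3+s_3y_3)y_3+y_4\alpha\qquad\text{in }\mathfrak m_R^2\otimes_kB.
$$
Comparing coefficients of the monomial $y_3$ shows that the constant term of $\gamma$ is $t_2t_3$. The same computation with $y_1y_5y_4$ shows that it is $t_5t_6$. So $t_2t_3-t_5t_6\in H+\mathfrak n^3$. Rotating the indices gives the other two minors.

**Step 2: $\operatorname{in}(H)\subseteq(q(t))$.** Let $z_1,\dots,z_6$ be linear forms in $y_0,\dots,y_6$, with coefficients in the maximal ideal of a base ring, such that $q(z)=0$. Put
$$
E_{j-1,j+1}=y_{j-1}y_{j+1}-z_jy_j,\qquad E_{j,j+3}=y_jy_{j+3}-z_{j+1}z_{j+2}.\tag{2}
$$
The condition $q(z)=0$ says that $E_{j,j+3}=E_{j+3,j}$. We have
$$
y_5E_{13}-y_1E_{35}=z_4E_{14}-z_2E_{25},\qquad y_4E_{13}-y_3E_{14}=-z_2E_{24}.
$$
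Up to dihedral symmetry, these identities lift all generators of $\mathrm{Rel}$. So (2) defines a graded deformation of $B[y_0]$.

Choose $\lambda_j\in k^*$ and $\mu_j,\kappa_j\in k$ with $\lambda_{j+3}=\lambda_j$ and $\mu_{j+2}=\mu_j$. Set
$$
z_j=\varepsilon\lambda_j\Big(\mu_jy_0+\sum_{\substack{1\le l\le 6\\ l\equiv j\ (\mathrm{mod}\ 2)}}\frac{\kappa_l}{\lambda_l}\,y_l\Big).
$$
In the $2\times3$ matrix of the $z_j$, the factor $\lambda_j$ depends only on the column, and the bracket only on the row. Thus $q(z)=0$, and (2) is a formal deformation over $k[[\varepsilon]]$. In $B$ we have $y_ly_j=0$ for distinct $l,j$ of the same parity. The tangent vector of this deformation is therefore $\sum_j(\lambda_j\mu_jy_0+\kappa_jy_j)\phi_j$.

By versality, there is a map $Q/H\to k[[\varepsilon]]$ with $t_j\mapsto\lambda_j\mu_j\varepsilon$ and $s_j\mapsto\kappa_j\varepsilon$ modulo $\varepsilon^2$. Hence $\operatorname{in}(H)$ vanishes at the point $t_j=\lambda_j\mu_j$, $s_j=\kappa_j$. Such points are dense in the variety $\{q(t)=0\}\subset\mathbb A^{12}$. Since $(q(t))$ is prime, the inclusion follows.

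**Step 3: the tangent cone determines $H$.** Put $a=(t_1,t_3,t_5)$ and $b=(t_4,t_6,t_2)$. By Step 1, there is a vector $h=(h_1,h_2,h_3)$ of elements of $H$ with $h\equiv a\times b\pmod{\mathfrak n^3}$. By Step 2, the order of any nonzero element of $H$ can be raised by subtracting a combination of the $h_l$ with homogeneous coefficients. Iterating gives
$$
H\cap\mathfrak n^d=\mathfrak n^{d-2}(h_1,h_2,h_3)\qquad(d\ge2).
$$
In particular, the $h_l$ generate $H$.

Since $a\cdot(a\times b)=0$, we have $a\cdot h\in H\cap\mathfrak n^4=\mathfrak n^2(h_1,h_2,h_3)$. So there is $a'\equiv a\pmod{\mathfrak n^2}$ with $a'\cdot h=0$. Likewise there is $b'\equiv b\pmod{\mathfrak n^2}$ with $b'\cdot h=0$. Take the entries of $a'$ and $b'$ as the new coordinates $t_j$.

Being orthogonal to $a'$ and $b'$, the vector $h$ equals $u\,(a'\times b')$ for some $u$ in the fraction field of $Q$. The three generic minors have no common factor in the factorial ring $Q$, so $u\in Q$. Comparing quadratic terms shows that $u$ is a unit. Thus $H$ is generated by the entries of $a'\times b'$. ∎

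We use the new coordinates from now on. They do not affect $(*)$, which now gives identities
$$
F\cdot r_\rho=\sum_{l=1}^3q_l(t)\,w_{l\rho}(y;t,s)\qquad\text{in }Q[y].\tag{3}
$$

All deformations of $B$ are obtained from $F$ by substituting polynomials for the $s_j$, as we now show. Call a pair of six-tuples $(\tau,\sigma)$ *admissible over $R$* if
$$
\tau_j\in\mathfrak m_R,\qquad\sigma_j\in\mathfrak m_R[y],\qquad q(\tau)=0.
$$
These elements are nilpotent, so they can be substituted into power series. By (3) and (D1),
$$
\mathcal B(\tau,\sigma)=R[y]/(F(y;\tau,\sigma))
$$
is a deformation of $B$.

**Lemma 6.** *Let $(\tau,\sigma)$ be admissible over $R$, and let $R'\to R$ be a small extension. Every lifting of $\mathcal B(\tau,\sigma)$ to $R'$ is isomorphic to $\mathcal B(\tau',\sigma')$ for some admissible lift $(\tau',\sigma')$.*

*Proof.* Suppose a lifting exists. Choose arbitrary lifts $\tau',\sigma'$, so that $q_l(\tau')\in N$. By (3), the obstruction is represented by
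$$
\rho\longmapsto\sum_lq_l(\tau')\,w_{l\rho}(y;0,0).
$$
This does not involve $\sigma$. It is therefore also the result of setting $y_0=1$ in the obstruction for the graded deformation of $B[y_0]$ induced by
$$
Q/H\to R,\qquad(t,s)\mapsto(\tau,0).
$$
Setting $y_0=1$ is injective on the degree-zero part of $T^2_B[y_0]$, so this graded deformation lifts too. By versality, $Q/H\to R$ lifts to $R'$. Thus we can choose $\tau'$ with $q(\tau')=0$.

Now $\mathcal B(\tau',\sigma')$ is one lifting. Changing $\tau'_j$ by $\delta_j\in N$ and $\sigma'_j$ by $\eta_j\in N[y]$ preserves admissibility. By $(*)$, it changes the equations by $-\sum(\delta_j+\eta_jy_j)\phi_j(f)$. By Lemma 2 and (D2), this produces all liftings. ∎

## 5. Proof of the theorem

By Proposition 3 and (D3), $\operatorname{Def}^a_S$ has a hull $P/J$ with $J\subseteq\mathfrak m^2$. Let $\xi_d$ be the versal family over $R_d=P/(J+\mathfrak m^d)$.

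Let $\nu(i)=6$. Applying Lemma 6 successively to the extensions $R_{d+1}\to R_d$, we write the $i$-th charts of the $\xi_d$ as $\mathcal B(\tau^{(d)},\sigma^{(d)})$ for compatible admissible pairs. The $\tau^{(d)}$ converge to a six-tuple in $P/J$. Lift it to a six-tuple $g_i$ in $P$. Proposition 3(3) and $(*)$ give $g_{ij}\equiv t_{ij}\pmod{\mathfrak m^2}$, and admissibility gives
$$
\mathfrak a:=\big(q(g_i):\nu(i)=6\big)\subseteq J.
$$

For the reverse inclusion, consider the small extension
$$
R'_d=P/(\mathfrak a+\mathfrak mJ+\mathfrak m^d)\longrightarrow R_d.
$$
The charts of $\xi_d$ of valency 6 lift to $R'_d$, because $q(g_i)=0$ there. The other charts lift by Lemma 4. So $\xi_d$ lifts, by Proposition 3(2).

By versality, the projection $P\to R_d$ lifts to a homomorphism $\psi:P\to R'_d$ with $\psi(J)=0$. This map and the natural projection $P\to R'_d$ agree modulo an ideal killed by the maximal ideal. Hence they agree on $\mathfrak m^2$, which contains $J$. It follows that
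$$
J\subseteq\mathfrak a+\mathfrak mJ+\mathfrak m^d\qquad\text{for all }d.
$$
Krull's intersection theorem and Nakayama's lemma give $J=\mathfrak a$.

Finally, an edge $ij$ with $\nu(i)=6$ and $\nu(j)\le5$ carries only the one series $g_{ij}$. For all such edges simultaneously, take $g_{ij}$ as a new coordinate in place of $t_{ij}$. This change is the identity modulo $\mathfrak m^2$, and it gives the last assertion. ∎

## 6. Complement: all valencies equal to six

For completeness we recover the formal statement of [AC10, Theorem 6.10]. The family used here is the one constructed there.

**Corollary.** *If every valency is 6, one may take $g_{ij}=t_{ij}$ for all $i,j$.*

*Proof.* Let $\mathfrak a_0$ be the ideal obtained from $\mathfrak a$ by replacing each $g_{ij}$ with $t_{ij}$. Over $R=P/(\mathfrak a_0+\mathfrak m^d)$, deform chart $i$ by equations (2) with $z_j=t_{ij}$.

Let $ijp$ and $ijl$ be the triangles containing an edge $ij$. Where $y_j\ne0$, the equations eliminate all variables except $y_j,y_p,y_l$. This embeds that open set as a closed subscheme of
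$$
\{x_px_l=t_{ij}x_ix_j,\ x_ix_j\ne0\}\subset\mathbb P^3_R .
$$
The embedding is an isomorphism on the closed fibre, hence an isomorphism by flatness. This description is symmetric in $i$ and $j$, so it identifies the overlaps of the charts. A nonempty triple overlap is the torus with coordinates $(x_i:x_j:x_p)$, and all the identifications preserve these coordinates. So the charts glue, and the functions $x_j/x_i$ define a line bundle.

We obtain a formal deformation over $P/\mathfrak a_0$ with first-order class $\sum t_{ij}\phi_{ij}$. Versality gives an automorphism $\theta$ of $P$, equal to the identity modulo $\mathfrak m^2$, with $\theta(J)\subseteq\mathfrak a_0$. By the theorem, the generators of $\theta(J)$ agree with the quadrics generating $\mathfrak a_0$ modulo $\mathfrak a_0\cap\mathfrak m^3=\mathfrak m\mathfrak a_0$. Nakayama's lemma gives $\theta(J)=\mathfrak a_0$. ∎

## References

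[AC04] K. Altmann and J. A. Christophersen, *Cotangent cohomology of Stanley–Reisner rings*, Manuscripta Math. 115 (2004), 361–378.

[AC10] K. Altmann and J. A. Christophersen, *Deforming Stanley–Reisner schemes*, Math. Ann. 348 (2010), 513–537; arXiv:0901.2502.

[Ar] M. Artin, *Lectures on Deformations of Singularities*, Tata Institute, 1976.

[Ch] J. A. Christophersen, *Deformations of equivelar Stanley–Reisner abelian surfaces*, arXiv:1003.4004.

[Ha] R. Hartshorne, *Deformation Theory*, Graduate Texts in Mathematics 257, Springer, 2010.

[IMP] N. Ilten, F. Meazzini and A. Petracci, *Higher cotangent cohomology for Stanley–Reisner rings*, arXiv:2606.16829.

[Sch] M. Schlessinger, *Functors of Artin rings*, Trans. Amer. Math. Soc. 130 (1968), 208–222.

[St] J. Stevens, *Degenerations of elliptic curves and equations for cusp singularities*, Math. Ann. 311 (1998), 199–222; arXiv:alg-geom/9512014.
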